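\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newcommand{\zz}{\mathbb Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\CG}{\mathcal G}
\newcommand{\CM}{\mathcal M}
\newcommand{\CD}{\mathcal D}
\newcommand{\CV}{\mathcal V}
\newcommand{\CT}{\mathcal T}
\newcommand{\CS}{\mathcal S}
\newcommand{\CC}{\mathcal C}
\newcommand{\CK}{\mathcal K}
\newcommand{\at}{\mathrm{at}}
\newcommand{\cw}{\mathrm{cw}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ls}{\lesssim}
\newcommand{\dz}{\delta}
\newcommand{\vz}{\varphi}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
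\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{\bf\Large A Short Proof of the Real-Variable Characterizations of\\
Local Hardy Spaces on Spaces of Homogeneous Type
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B30;
Secondary 42B25, 30L99.\endgraf
{\it Key words and phrases.} local Hardy space, space of homogeneous type,
spline, martingale, atom, maximal function, Littlewood--Paley function.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad Let $(X,d,\mu)$ be a space of homogeneous type with
upper dimension $\omega$, let $\eta$ be the H\"older index of the
Auscher--Hyt\"onen splines and wavelets, and let $p\in(\omega/(\omega+\eta),1]$.
Z.~He, D.~Yang and W.~Yuan proved that local atoms, three local maximal functions
and three local Littlewood--Paley functions all define the same Hardy space
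$h^p(X)$. This article gives a short proof of their theorem, for the same range of
all the parameters, which does not use the Calder\'on reproducing formulae,
Calder\'on--Zygmund decompositions or molecules. One expansion of test functions
controls the spline coefficients of a distribution, either by its radial maximal
function or by its $g$-function. These coefficients form a martingale, and stopping
it produces the atoms. The proof needs no second difference condition on the
kernels, and it applies to the unmodified radial maximal function and $g$-function.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Fefferman and Stein \cite{fs72} described the Hardy spaces on $\mathbb R^n$ by
maximal functions and square functions, and Goldberg \cite{g79} introduced their
local versions. Coifman and Weiss \cite{cw77} defined Hardy spaces on spaces of
homogeneous type by means of atoms. They asked whether a radial maximal function
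characterization requires further geometric assumptions. Maximal function
characterizations on Ahlfors regular spaces are due to Mac\'{\i}as and Segovia
\cite{ms79b} and to Uchiyama \cite{u80}. For the theory under a reverse doubling
condition, see \cite{hmy08,yz10} and the recent monograph \cite{zayyy26}.

We first describe the setting. A \emph{quasi-metric} on a set $X$ is a symmetric
function $d:X\times X\to[0,\infty)$ which vanishes exactly on the diagonal and
satisfies $d(x,y)\le A_0[d(x,z)+d(z,y)]$ for some constant $A_0\ge1$. The balls
$B(x,s):=\{y:\ d(x,y)<s\}$ are assumed to form a neighborhood basis at $x$. The
triple $(X,d,\mu)$ is a \emph{space of homogeneous type} if $\mu$ is a Borel
regular measure, all balls are measurable with positive and finite measure, and
$\mu(2B)\le C_{(\mu)}\mu(B)$ for any ball $B$. We may take $C_{(\mu)}>1$. With the
\emph{upper dimension} $\omega:=\log_2C_{(\mu)}$, we then have
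\begin{equation}\label{doub}
\mu(\lambda B)\le C_{(\mu)}\lambda^\omega\mu(B),\qquad\lambda\in[1,\infty).
\end{equation}

Auscher and Hyt\"onen \cite{ah13} constructed splines and wavelets of some H\"older
regularity $\eta\in(0,1)$ on any such space. Their work led to the Calder\'on
reproducing formulae of \cite{hlyy19}, and then to the theory of global Hardy spaces
in \cite{hhllyy19}. For local Hardy spaces, the main result of He, Yang and Yuan
\cite[Theorems 3.8, 4.13, 5.6 and 5.7]{hyy19} is that, for any distribution $f$,
\begin{align}\label{main}
\|f\|_{h^{p,q}_\at(X)}&\sim\|\CM_0^+(f)\|_p\sim\|\CM_{\theta,0}(f)\|_p\sim\|f_0^*\|_p\\
&\sim\|\CS_{\theta,0}(f)\|_p\sim\|g_0(f)\|_p\sim\|g^*_{\lambda,0}(f)\|_p\nonumber
\end{align}
whenever $p\in(\omega/(\omega+\eta),1]$, $q\in(p,\infty]\cap[1,\infty]$,
$\theta\in(0,\infty)$ and $\lambda\in(2\omega/p,\infty)$. The definitions are
recalled below. Their proof rests on the discrete reproducing formula of
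\cite{hlyy19}. It continues with a Calder\'on--Zygmund decomposition of
distributions and a density argument for the maximal functions, and with a separate
wavelet and molecular argument for the square functions.

In this article, we prove all of \eqref{main}; see Theorems \ref{thm-max} and
\ref{thm-lp}. The argument has three ingredients.
\begin{enumerate}
\item A test function is a series of kernels $P_k(y,\cdot)$ of the given
approximation of the identity, and each point $y$ may be chosen freely in a small
cube. This follows by approximating the function once and repeating the step on the
error. It bounds the spline coefficients of $f$ by the radial maximal function.
\item Subtracting a coarse kernel $P_m(y,\cdot)$ from each term of the same series
bounds the differences of the spline coefficients by the $g$-function.
\item By the refinement equation, the spline coefficients form a martingale on a
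tree of paths. Either of the two bounds allows us to cut this martingale into atoms,
by the same construction and directly for distributions.
\end{enumerate}
Apart from the properties of the splines, we quote only the existence of dyadic
cubes and standard facts on test functions and on the Hardy--Littlewood maximal
operator. No result of \cite{hyy19,hhllyy19,hlyy19} is used.

Several of the ideas have a history. The iteration in (i) is that of Uchiyama
\cite{u80}, which Martini, Meda and Vallarino \cite{mmv21} adapted to local spaces.
These are the closest precedents for Section \ref{s-max}. They treat non-negative,
not necessarily normalized, kernels on Ahlfors regular spaces, for $p$ near $1$.
Here the normalization of the kernels makes one step gain almost the full H\"older
exponent, which gives the whole range of $p$. Lemma \ref{lem-sum} is a form of a
well-known estimate of Frazier and Jawerth \cite{fj90}. The suprema used in (ii)
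come from the intrinsic square function of Wilson \cite{w07} and the grand
Littlewood--Paley functions of \cite{kyz10}. Stopping a martingale to obtain atoms is
classical; see Herz \cite{h74}. So is the passage from dyadic to continuous spaces by
averaging; see Garnett and Jones \cite{gj82} and Treil \cite{t08}. Atomic
decompositions obtained by telescoping over the scales appear in
\cite{c77,w85,dkkp14}. We have not found step (ii), or the use of the refinement
equation in (iii), in the literature.

The proof gives slightly more than \eqref{main}. In \cite{hyy19}, the first terms of
the radial maximal function and of the $g$-function are replaced by suprema or
averages over cubes, to fit the reproducing formula. We allow these modifications
but do not need them. The case $p>1$, the finite atomic decompositions and the
duality theorem, which are also discussed in \cite{hyy19}, are not treated here.

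The article is arranged as follows.

Section \ref{s-pre} contains the facts we need on test functions, splines and
kernels. In Section \ref{s-max}, we prove the expansion (i).

In Section \ref{s-at}, we carry out (iii) and obtain the maximal function
characterizations. Section \ref{s-lp} is devoted to (ii) and the Littlewood--Paley
characterizations.

In Section \ref{s-cw}, we deduce the answer given in \cite{hyy19} to the question of
Coifman and Weiss when $\mu(X)<\infty$.

We close with some notation. As in \cite{hyy19}, $\dz\in(0,(2A_0)^{-10}]$ is the
scale parameter of the dyadic cubes and of the construction in \cite{ah13}, and
$\eta$ is the H\"older index of that construction. Throughout, we fix
$$
p\in\left(\frac{\omega}{\omega+\eta},1\right],\qquad
\beta,\gamma\in\left(\omega\left[\frac1p-1\right],\eta\right),
$$
together with the auxiliary numbers
$$
\sigma\in(\beta,\eta),\qquad r:=\frac{\omega}{\omega+\beta}\in(0,p),\qquad
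L:=\frac{3\omega+3}{r}.
$$
Let $\nn:=\{1,2,\ldots\}$, $\zz_+:=\nn\cup\{0\}$, $V_s(x):=\mu(B(x,s))$ and
$V(x,y):=V_{d(x,y)}(x)$. We write $dy$ for $d\mu(y)$, $\|\cdot\|_p$ for the
quasi-norm of $L^p(X)$ and $m_R(h)$ for the mean of $h$ over $R$. Upper integrals are
understood for suprema whose measurability is not evident. The constants in $\ls$ and
$\sim$ depend only on $X$, the kernels and the fixed parameters.

\section{Splines and approximations of the identity}\label{s-pre}

The Hardy--Littlewood maximal operator $\CM$ is of weak type $(1,1)$ and bounded on
$L^t(X)$ for any $t\in(1,\infty]$; see \cite{cw77}. For any $s,t\in(1,\infty)$, it
satisfies the Fefferman--Stein inequality
\begin{equation}\label{FS}
\bigg\|\Big(\sum_j[\CM(h_j)]^s\Big)^{1/s}\bigg\|_t\ls
\bigg\|\Big(\sum_j|h_j|^s\Big)^{1/s}\bigg\|_t.
\end{equation}
This is proved in \cite{gly09} for metrics, and $d$ is equivalent to a power of a
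metric \cite{ms79a}.

We use the \emph{dyadic cubes} of \cite[Theorem 2.2]{hk12}. These form nested Borel
partitions $\CD_k$ of $X$, $k\in\zz$, such that any $R\in\CD_k$ contains a ball of
radius $c\dz^k$ and has diameter at most $C\dz^k$. Thus $\mu(R)\sim V_{\dz^k}(y)$ for
any $y\in R$. Cubes of different generations are regarded as distinct.

For any $k\in\zz$ and $M>0$, let
$$
E_k^M(x,y):=\frac1{V_{\dz^k}(x)}\left[1+\frac{d(x,y)}{\dz^k}\right]^{-M}.
$$

\begin{lemma}\label{lem-E}
Let $k\ge l$, $x,y,z\in X$ and $M,\epsilon>0$. With constants depending on the
exponents, the following estimates hold.
\begin{enumerate}
\item $V_{\dz^k}(x)\ls[1+d(x,y)/\dz^k]^\omega V_{\dz^k}(y)$, and hence
$E_k^{M+\omega}(x,y)\ls E_k^M(y,x)$.
\item $E_k^M(x,y)\ls E_k^M(x,z)[1+d(y,z)/\dz^k]^M$. Moving $x$ or $y$ by a distance
$O(\dz^k)$ changes $E_k^M(x,y)$ by a bounded factor.
\item If $d(x,y)\ge\dz^l$, then $E_k^M(x,y)\ls\dz^{(k-l)(M-\omega)}E_l^M(x,y)$.
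\item For any measurable function $h$,
$$
\int_XE_k^{\omega+\epsilon}(x,y)|h(y)|\,dy\ls
\int_X\left[1+\frac{d(x,y)}{\dz^k}\right]^{-\epsilon}
\frac{|h(y)|\,dy}{V_{\dz^k+d(x,y)}(x)}\ls\CM(h)(x).
$$
\item If $M'\ge M+\omega+2$, then
$$
\int_X\left[E_l^M(x,y)+E_l^M(x,z)\right]\left[1+\frac{d(y,z)}{\dz^k}\right]
E_k^{M'}(z,y)\,dy\ls E_l^M(x,z).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Items (i)--(iii) follow from the quasi-triangle inequality and \eqref{doub}. For
(iv), use \eqref{doub} and sum over the annuli $\dz^k+d(x,y)\sim2^i\dz^k$. For (v),
apply (ii) at the scale $\dz^l\ge\dz^k$ and then (iv) with $h=1$.
\end{proof}

\begin{definition}[\cite{hmy08}]
For any $x\in X$ and $s>0$, the norm $\|\vz\|_{\CG(x,s,\beta,\gamma)}$ is the least
constant $C$ such that, for any $y,y'\in X$ with $d(y,y')\le(2A_0)^{-1}[s+d(x,y)]$,
$$
|\vz(y)|\le CD(y)\quad\text{and}\quad
|\vz(y)-\vz(y')|\le C\left[\frac{d(y,y')}{s+d(x,y)}\right]^\beta D(y),
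$$
where $D(y):=[V_s(x)+V(x,y)]^{-1}[1+d(x,y)/s]^{-\gamma}$. Fix $x_0\in X$. The space
$\CG:=\CG_0^\eta(\beta,\gamma)$ of \emph{test functions} is the closure of
$\CG(x_0,1,\eta,\eta)$ in the Banach space $\CG(x_0,1,\beta,\gamma)$. The elements of
its dual $\CG'$, with the weak-$*$ topology, are called \emph{distributions}.
\end{definition}

Different pairs $(x,s)$ give equivalent norms, uniformly when $s=1$ and
$x\in B(x_0,1)$. Convergence in $\CG$ implies convergence pointwise and in $L^1(X)$.
We mostly work with the simpler quantity
$$
[\vz]_k(z):=|\vz(z)|+\sup_{0<d(z,z')\le\dz^k}
\frac{|\vz(z)-\vz(z')|}{[d(z,z')/\dz^k]^\sigma},
$$
which is a seminorm in $\vz$ for any fixed $z$.

\begin{lemma}\label{lem-emb}
If $k\ge l$ and $[\vz]_k\le E_l^{\omega+2}(x,\cdot)$, then
$\|\vz\|_{\CG(x,\dz^l,\beta,\gamma)}\ls\dz^{(l-k)\beta}$. The same is true when
$\sigma$, $\beta$ and $\gamma$ are all replaced by $\eta$.
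\end{lemma}

\begin{proof}
Let $\rho:=1+d(x,y)/\dz^l$. By \eqref{doub} and $\beta+\gamma\le2$, we have
$\rho^\beta E_l^{\omega+2}(x,y)\ls D(y)$ with $s=\dz^l$. This gives the size
condition. If $d(y,y')\le(2A_0)^{-1}\dz^l\rho$, then $1+d(x,y')/\dz^l\sim\rho$, so
$$
|\vz(y)-\vz(y')|\ls\min\left\{1,\frac{d(y,y')}{\dz^k}\right\}^\sigma E_l^{\omega+2}(x,y)
\ls\dz^{(l-k)\beta}\left[\frac{d(y,y')}{\dz^l\rho}\right]^\beta D(y).\qedhere
$$
\end{proof}

The next lemma is a purely geometric result. Its exponent $\eta$ is the one inherited
by the wavelets.

\begin{lemma}[{\cite[Theorem 3.1]{ah13}}]\label{lem-spl}
For any $k\in\zz$, there are $\dz^k$-separated points $\{x_v\}_{v\in\CV_k}$ and
functions $\{s_v\}_{v\in\CV_k}$ with the following properties.
\begin{enumerate}
\item $\one_{B(x_v,\dz^k/(8A_0^3))}\le s_v\le\one_{B(x_v,8A_0^5\dz^k)}$ and
$|s_v(x)-s_v(y)|\ls[d(x,y)/\dz^k]^\eta$.
\item $\sum_{v\in\CV_k}s_v=1$ and $s_v(x_v)=1$.
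\item Each $s_v$ is a finite linear combination
$s_v=\sum_{w\in\CV_{k+1}}\tau_{vw}s_w$.
\end{enumerate}
\end{lemma}

We regard the index sets $\CV_k$ as disjoint, and call $v\in\CV_k$ a \emph{vertex of
level $k$}. Evaluating (iii) at $x_w$ gives $\tau_{vw}=s_v(x_w)$. Hence
\begin{equation}\label{tau}
\tau_{vw}\ge0\quad\text{and}\quad\sum_{v\in\CV_k}\tau_{vw}=1.
\end{equation}
If $\tau_{vw}>0$, we call $w$ a \emph{child} of $v$ and $v$ a \emph{parent} of $w$,
and write $w\in\ch(v)$. A vertex may have several parents. For any $v\in\CV_k$, let
$$
B_v:=B(x_v,16A_0^6\dz^k)\quad\text{and}\quad
\widetilde s_v:=s_v\Big/\int_Xs_v\,d\mu.
$$
Then $\int_Xs_v\,d\mu\sim\mu(B_v)$. Any ball of radius $O(\dz^k)$ meets a bounded
number of the $B_v$ with $v\in\CV_k$. If $w\in\ch(v)$, then
$d(x_v,x_w)<8A_0^5\dz^k$, and therefore $B_w\subset B_v$.

Let $\CC$ be the set of $\eta$-H\"older functions with bounded support. By Lemma
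\ref{lem-emb}, $\CC\subset\CG$.

\begin{lemma}\label{lem-dense}
The set $\CC$ is dense in $\CG$. For any $\vz\in\CC$, the functions
$\vz_n:=\sum_{v\in\CV_n}(\int_X\vz\widetilde s_v\,d\mu)s_v$ tend to $\vz$ in $\CG$ as
$n\to\infty$.
\end{lemma}

\begin{proof}
Let $\vz\in\CG(x_0,1,\eta,\eta)$ and $k\le0$. Let $\chi_k$ be the sum of those $s_v$,
$v\in\CV_k$, for which $B_v$ meets $B(x_0,\dz^k)$. Then $\chi_k\vz\in\CC$. For $y,y'$
as in the regularity condition, $1+d(x_0,y')\sim1+d(x_0,y)$. Thus
$\chi_k(y)\ne\chi_k(y')$ forces $1+d(x_0,y)\ls\dz^k$, and so
$$
|\chi_k(y)-\chi_k(y')|\ls\left[\frac{d(y,y')}{1+d(x_0,y)}\right]^\eta.
$$
Hence $(1-\chi_k)\vz$ is bounded in $\CG(x_0,1,\eta,\eta)$, uniformly in $k$. It
vanishes on $B(x_0,\dz^k)$, so its norm in $\CG$ is $O(\dz^{|k|(\eta-\gamma)})$. This
proves the density.

For $\vz\in\CC$, write $\vz_n-\vz=\sum_v(\int_X\vz\widetilde s_v\,d\mu-\vz)s_v$. The
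first factor is $O(\dz^{n\eta})$ within distance $O(\dz^n)$ of $x_v$. Thus
$[\vz_n-\vz]_n$ is $O(\dz^{n\eta})$ and vanishes outside a fixed ball. By Lemma
\ref{lem-emb}, $\|\vz_n-\vz\|_\CG=O(\dz^{n(\eta-\beta)})$.
\end{proof}

\begin{definition}\label{def-iati}
A sequence $\{Q_k\}_{k\in\zz_+}$ of kernels is called \emph{regular} if, for any $M$,
there is a constant $C_M$ such that $|Q_k(x,y)|\le C_ME_k^M(x,y)$ and, whenever
$d(x,x')\le\dz^k$,
\begin{equation}\label{reg}
|Q_k(x,y)-Q_k(x',y)|+|Q_k(y,x)-Q_k(y,x')|
\le C_M\left[\frac{d(x,x')}{\dz^k}\right]^\eta E_k^M(x,y).
\end{equation}
It is called an \emph{inhomogeneous approximation of the identity} (for short, IATI)
if, in addition, $\sum_kQ_k=I$ strongly on $L^2(X)$, and the integral of $Q_k$ in
either variable is $1$ for $k=0$ and $0$ for $k\ge1$. We then let
$P_k:=\sum_{j=0}^kQ_j$, with $P_k:=0$ for $k<0$.
\end{definition}

Every $\exp$-IATI in the sense of \cite[Definition 2.4]{hyy19} is an IATI. Every
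$1$-$\exp$-IATI in the sense of \cite[Definition 3.1]{hyy19} is the sequence
$\{P_k\}$ of an $\exp$-IATI. From now on, an arbitrary IATI is fixed.

Since $M$ is arbitrary, Lemma \ref{lem-E}(i) allows us to interchange the arguments
of $E_k^M$ in these bounds. By the size condition, \eqref{reg} holds for \emph{all}
$x,x'$ if $E_k^M(x,y)$ is replaced by $E_k^M(x,y)+E_k^M(x',y)$. We use both remarks
freely.

\begin{lemma}\label{lem-P}
The sequence $\{P_k\}_{k\in\zz_+}$ is regular, and $P_k$ has integral $1$ in either
variable.
\end{lemma}

\begin{proof}
The integrals are clear. Let $M>\omega+1$. By Lemma \ref{lem-E}(iii), the series
$\sum_jQ_j$ converges to a continuous function, uniformly near any point off the
diagonal. Testing $\sum_jQ_j=I$ on the indicators of two small disjoint balls shows
that this function is zero. Thus
$$
P_k(x,y)=-\sum_{j>k}Q_j(x,y)\qquad\text{whenever }x\ne y.
$$
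Summing by means of Lemma \ref{lem-E}(iii) gives the size condition when
$d(x,y)\ge\dz^k$. It also gives \eqref{reg} when $d(x,y)\ge2A_0\dz^k$, because then
$d(x',y)\ge\dz^k$.

On the other hand, summing \eqref{reg} over $j\le k$, we find that, for any $y$ and
$d(x,x')\le\dz^k$,
$$
|P_k(x,y)-P_k(x',y)|+|P_k(y,x)-P_k(y,x')|\ls
\left[\frac{d(x,x')}{\dz^k}\right]^\eta\frac1{V_{\dz^k}(x)}.
$$
This is the remaining case of \eqref{reg}. It also shows that the oscillation of
$P_k(x,\cdot)$ on $B:=B(x,\dz^k)$ is $O(1/\mu(B))$. Since
$|\int_BP_k(x,y)\,dy|\le1+\int_{X\setminus B}|P_k(x,y)|\,dy\ls1$, we conclude that
$|P_k(x,\cdot)|\ls1/\mu(B)$ on $B$.
\end{proof}

Consequently, for any $M$, $k\in\zz_+$ and $y,y',z\in X$,
\begin{align}
[P_k(y,\cdot)]_k(z)&\ls E_k^M(z,y),\label{K1}\\
[P_k(y,\cdot)-P_k(y',\cdot)]_k(z)&\ls
\min\left\{1,\frac{d(y,y')}{\dz^k}\right\}^{\eta-\sigma}
\left[E_k^M(z,y)+E_k^M(z,y')\right].\label{K2}
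\end{align}
To check \eqref{K2}, we may assume, by \eqref{K1}, that $t:=d(y,y')/\dz^k\le1$. If
$s:=d(z,z')/\dz^k\le1$, the mixed difference of $P_k$ at $y,y',z,z'$ can be estimated
by \eqref{reg} in either variable. It is therefore at most a multiple of
$\min\{t,s\}^\eta E_k^M(z,y)\le t^{\eta-\sigma}s^\sigma E_k^M(z,y)$, as required.

By Lemma \ref{lem-emb} and Lemma \ref{lem-E}(i) and (ii), we have
$P_k(y,\cdot)\in\CG(x_0,1,\eta,\eta)$ and
\begin{equation}\label{K3}
\|P_k(y,\cdot)\|_\CG\le C_{(k)}[1+d(x_0,y)]^{2\omega+2}.
\end{equation}
Thus, for any $f\in\CG'$, the function $P_kf(y):=\langle f,P_k(y,\cdot)\rangle$ is
bounded on bounded sets. It is continuous by \eqref{K2} and Lemma \ref{lem-emb}. The
same holds for $Q_kf=P_kf-P_{k-1}f$.

\section{Local maximal functions and an expansion of test functions}\label{s-max}

For any $f\in\CG'$, $\theta\in(0,\infty)$ and $x\in X$, the \emph{radial},
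\emph{non-tangential} and \emph{grand local maximal functions} are
\begin{gather*}
\CM_\rad(f)(x):=\sup_{k\in\zz_+}|P_kf(x)|,\qquad
\CM_{\theta,0}(f)(x):=\sup_{k\in\zz_+}\sup_{y\in B(x,\theta\dz^k)}|P_kf(y)|,\\
f_0^*(x):=\sup\left\{|\langle f,\vz\rangle|:\ \vz\in\CG,\
\|\vz\|_{\CG(x,s,\beta,\gamma)}\le1\text{ for some }s\in(0,1]\right\}.
\end{gather*}
The function $\CM_0^+(f)$ of \cite{hyy19} is obtained from $\CM_\rad(f)$ by replacing
$|P_kf(x)|$, for finitely many $k$, by the supremum of $|P_kf|$ over the cube of
$\CD_{k+j_0}$ containing $x$, where $j_0\in\zz_+$ is fixed. By \eqref{K1} and Lemma
\ref{lem-emb}, $\|P_k(y,\cdot)\|_{\CG(x,\dz^k,\beta,\gamma)}\ls1$ when
$d(x,y)\ls\dz^k$. Hence
\begin{equation}\label{easy}
\CM_\rad(f)\le\CM_{\theta,0}(f)\ls f_0^*\quad\text{and}\quad
\CM_\rad(f)\le\CM_0^+(f)\ls f_0^*.
\end{equation}

For any $l\in\zz_+$ and $x\in X$, let
$$
\CT_l(x):=\left\{\vz:\ [\vz]_l\le E_l^L(x,\cdot)\text{ on }X\right\}.
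$$

\begin{lemma}\label{lem-exp}
There exist $N,N'\in\nn$ with the following property. Let $\vz\in\CT_l(x)$. For any
$n\in\nn$, let $k_n:=l+nN$, and choose an arbitrary point $y_R$ in each
$R\in\CD^n:=\CD_{k_n+N'}$. Then $\vz\in\CG$ and
\begin{equation}\label{exp}
\vz=\sum_{n=1}^\infty\sum_{R\in\CD^n}c_RP_{k_n}(y_R,\cdot)\quad\text{in }\CG,
\qquad |c_R|\ls2^{-n}\dz^{nN\beta}\int_RE_l^L(x,y)\,dy.
\end{equation}
Moreover, $\sum_n\sum_Rc_R=\int_X\vz\,d\mu$. The implicit constant is independent of
$\vz$, $l$, $x$ and the points $y_R$.
\end{lemma}

\begin{proof}
Let $W:=E_l^L(x,\cdot)$ and $M:=L+\omega+2$. We first describe one step. Suppose that
$k\ge l$ and $[h]_k\le W$. Let $k':=k+N$ and
$$
Sh:=\sum_{R\in\CD_{k'+N'}}\left(\int_Rh\,d\mu\right)P_{k'}(y_R,\cdot).
$$
By \eqref{K3} and $L\ge3\omega+3$, this series converges absolutely in $\CG$. Fix
$z\in X$. Since $\int_XP_{k'}(y,\cdot)\,dy=1$, we have
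$$
h-Sh=\{h-h(z)\}-\int_X\{h(y)-h(z)\}P_{k'}(y,\cdot)\,dy
+\sum_R\int_Rh(y)\{P_{k'}(y,\cdot)-P_{k'}(y_R,\cdot)\}\,dy.
$$
Apply the seminorm $[\,\cdot\,]_{k'}(z)$. The first term contributes at most
$\dz^{N\sigma}W(z)$. For the second, note that, for any $y\in X$,
$$
|h(y)-h(z)|\le\dz^{N\sigma}\left[\frac{d(y,z)}{\dz^{k'}}\right]^\sigma[W(y)+W(z)].
$$
By \eqref{K1} and Lemma \ref{lem-E}(v), it contributes $O(\dz^{N\sigma}W(z))$. In the
third term, $d(y,y_R)\ls\dz^{k'+N'}$. By \eqref{K2} and Lemma \ref{lem-E}(ii) and (v),
it contributes $O(\dz^{N'(\eta-\sigma)}W(z))$. Thus
$$
[h-Sh]_{k'}\le C\left(\dz^{N\sigma}+\dz^{N'(\eta-\sigma)}\right)W,
$$
with $C$ independent of $N$ and $N'$. As $\beta<\sigma<\eta$, we can fix $N$, and then
$N'$, so that the right-hand side is at most $\frac12\dz^{N\beta}W$.

Now let $\vz_0:=\vz$ and $\vz_n:=\vz_{n-1}-S\vz_{n-1}$, where $S$ is formed with
$k'=k_n$. By induction, $[\vz_n]_{k_n}\le2^{-n}\dz^{nN\beta}W$. Lemma \ref{lem-emb}
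then gives $\|\vz_n\|_{\CG(x,\dz^l,\beta,\gamma)}\ls2^{-n}$. Therefore
$\vz=\sum_nS\vz_{n-1}$ in $\CG$, which is \eqref{exp} with
$c_R:=\int_R\vz_{n-1}\,d\mu$. Integrating \eqref{exp} gives the last identity.
\end{proof}

\begin{lemma}\label{lem-sum}
Let $\{h_n\}_{n\in\nn}$ be measurable functions which are bounded on bounded sets.
The points in Lemma \ref{lem-exp} can be chosen so that
$$
\bigg[\sum_{n=1}^\infty\sum_{R\in\CD^n}|c_Rh_n(y_R)|\bigg]^r\ls
\sum_{n=1}^\infty2^{-nr}\int_XE_l^{\omega+1}(x,y)|h_n(y)|^r\,dy.
$$
\end{lemma}

\begin{proof}
For any $R\in\CD^n$, choose $y_R\in R$ with $|h_n(y_R)|^r\le m_R(|h_n|^r)$. Let
$y\in R$, $\rho:=1+d(x,y)/\dz^l$ and $V:=V_{\dz^l}(x)$. By Lemma \ref{lem-E}(i) and
\eqref{doub}, $\dz^{nN\omega}V\ls\rho^\omega\mu(R)$. Since $\beta r=\omega(1-r)$, it
follows from \eqref{exp} that
$$
|c_R|^r\ls2^{-nr}\frac{\mu(R)}{V}\left[\frac{\dz^{nN\omega}V}{\mu(R)}\right]^{1-r}
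\rho^{-Lr}\ls2^{-nr}\mu(R)E_l^{\omega+1}(x,y).
$$
This holds for any $y\in R$. Now use $(\sum a_i)^r\le\sum a_i^r$ for $a_i\ge0$.
\end{proof}

Pair \eqref{exp} with $f$, take $h_n:=P_{k_n}f$ in Lemma \ref{lem-sum} and apply Lemma
\ref{lem-E}(iv). This proves the following estimate.

\begin{proposition}\label{prop-rad}
For any $f\in\CG'$, $l\in\zz_+$, $x\in X$ and $\vz\in\CT_l(x)$,
$$
|\langle f,\vz\rangle|\ls\left\{\CM\left([\CM_\rad(f)]^r\right)(x)\right\}^{1/r}.
$$
\end{proposition}

\section{Atomic decompositions via the spline martingale}\label{s-at}

\begin{definition}
Let $q\in(p,\infty]\cap[1,\infty]$. A \emph{local $(p,q)$-atom} is a function $a$
vanishing outside a ball $B=B(x_B,r_B)$ such that $\|a\|_q\le[\mu(B)]^{1/q-1/p}$ and,
if $r_B\le1$, $\int_Xa\,d\mu=0$. For any $f\in\CG'$, let $\|f\|_{h^{p,q}_\at(X)}$ be
the infimum of $(\sum_j|\lambda_j|^p)^{1/p}$ over all representations
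$f=\sum_j\lambda_ja_j$ in $\CG'$ by local $(p,q)$-atoms, with
$\inf\emptyset:=\infty$. The space $h^{p,q}_\at(X)$ consists of those $f$ for which
it is finite.
\end{definition}

We begin with the standard direction.

\begin{lemma}\label{lem-atom}
For any local $(p,q)$-atom $a$ and any $\vz\in\CG$, we have $\|a_0^*\|_p\ls1$ and
$|\langle a,\vz\rangle|\ls\|\vz\|_\CG$. Consequently,
$\|f_0^*\|_p\ls\|f\|_{h^{p,q}_\at(X)}$ for any $f\in\CG'$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-E}(iv), $a_0^*\ls\CM(a)$. Hence
$\int_{2A_0B}(a_0^*)^p\,d\mu\ls[\mu(B)]^{1-p/q}\|a\|_q^p\le1$. Here we use H\"older's
inequality if $q>1$, and Kolmogorov's inequality for weak type $(1,1)$ operators if
$q=1>p$.

Let $x\notin2A_0B$, $\rho:=d(x,x_B)$ and $\|\vz\|_{\CG(x,s,\beta,\gamma)}\le1$ with
$s\le1$. On $B$, we have $|\vz-\vz(x_B)|\ls(r_B/\rho)^\beta/V_\rho(x_B)$. If $r_B>1$,
we also have $|\vz|\ls(r_B/\rho)^\gamma/V_\rho(x_B)$ on $B$. Since
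$\|a\|_1\le[\mu(B)]^{1-1/p}$, in both cases $a_0^*(x)$ is at most a multiple of
\begin{equation}\label{tail}
T(x):=\frac{[\mu(B)]^{1-1/p}}{V(x_B,x)}
\left[\frac{r_B}{d(x,x_B)}\right]^{\epsilon},\qquad\epsilon:=\min\{\beta,\gamma\}.
\end{equation}
As $\epsilon p>\omega(1-p)$, \eqref{doub} gives
\begin{equation}\label{tail2}
\int_{X\setminus2A_0B}T^p\,d\mu\ls\sum_{i=1}^\infty2^{-i\epsilon p}
\left[\frac{\mu(2^iB)}{\mu(B)}\right]^{1-p}\ls1.
\end{equation}
Thus $\|a_0^*\|_p\ls1$. The second estimate follows because
$|\langle a,\vz\rangle|\ls\|\vz\|_\CG\,a_0^*(x)$ for any $x\in B(x_0,1)$. Finally,
$f=\sum_j\lambda_ja_j$ implies $(f_0^*)^p\le\sum_j|\lambda_j|^p[(a_j)_0^*]^p$.
\end{proof}

From now on, all vertices have non-negative level. For any $f\in\CG'$, let
$f_v:=\langle f,\widetilde s_v\rangle$, and define
\begin{align*}
G_\infty(f)&:=\sup_v\max_{w\in\ch(v)}|f_w|\one_{B_v},\\
G_2(f)&:=\bigg[\sum_{v\in\CV_0}|f_v|^2\one_{B_v}
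+\sum_v\max_{w\in\ch(v)}|f_w-f_v|^2\one_{B_v}\bigg]^{1/2}.
\end{align*}
By Lemma \ref{lem-spl}(i), there is a constant $C$ such that
\begin{equation}\label{splT}
\widetilde s_w\in C\CT_l(x)\qquad\text{whenever }v\in\CV_l,\ x\in B_v
\text{ and }w\in\{v\}\cup\ch(v).
\end{equation}

\begin{proposition}\label{prop-mart}
For any $q\in\{2,\infty\}$ and $f\in\CG'$, we have
$\|f\|_{h^{p,q}_\at(X)}\ls\|G_q(f)\|_p$.
\end{proposition}

\begin{proof}
Assume that $G:=G_q(f)\in L^p(X)$.

\emph{Step 1) The martingale.} Let $\Pi_n$ be the set of \emph{paths}
$\pi=(v_0,\ldots,v_n)$ with $v_0\in\CV_0$ and $v_{k+1}\in\ch(v_k)$. The balls
$B_{v_k}$ decrease along a path, and only finitely many paths of $\Pi_n$ pass through
a given vertex. Let
$$
\phi_\pi:=\tau_{v_0v_1}\cdots\tau_{v_{n-1}v_n}s_{v_n},\qquad
\nu(\pi):=\int_X\phi_\pi\,d\mu,\qquad\Delta_k(\pi):=f_{v_{k+1}}-f_{v_k}.
$$
By Lemma \ref{lem-spl} and \eqref{tau},
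\begin{equation}\label{tree}
\phi_\pi=\sum_{w\in\ch(v_n)}\phi_{(\pi,w)},\qquad
\sum_{\pi\in\Pi_n:\ v_n=v}\phi_\pi=s_v,\qquad\sum_{\pi\in\Pi_n}\phi_\pi=1.
\end{equation}
So the non-negative functions $\phi_\pi$ split exactly as the indicators of dyadic
cubes do. Since $\langle f,\phi_\pi\rangle=f_{v_n}\nu(\pi)$, pairing the first identity
with $f$ gives
$$
\sum_{w\in\ch(v_n)}(f_w-f_{v_n})\nu(\pi,w)=0.
$$
In particular, $f_v$ is a convex combination of the $f_w$ with $w\in\ch(v)$. Moreover,
for any $k<n$ and any finitely supported function $\xi$ on $\Pi_k$, summing
successively over $v_n,\ldots,v_{k+1}$ yields
\begin{equation}\label{orth}
\sum_{\pi\in\Pi_n}\xi(v_0,\ldots,v_k)\Delta_k(\pi)\nu(\pi)=0.
\end{equation}
Finally, \eqref{tree} shows that the functions $F_n:=\sum_{v\in\CV_n}f_vs_v$ satisfy
\begin{equation}\label{Fn}
F_n-F_0=\sum_{\pi\in\Pi_n}\sum_{k<n}\Delta_k(\pi)\phi_\pi.
\end{equation}

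\emph{Step 2) Stopping.} Define the \emph{height} $H(v)$ to be $\inf_{B_v}G$ rounded
up to an integer power of $2$, with $H(v):=0$ if the infimum is zero. It is finite
and does not decrease along a path. Since $B_{v_k}\subset B_{v_i}$ for $i\le k$, the
definition of $G$ gives
\begin{equation}\label{height}
\max_{i\le k+1}|f_{v_i}|\le H(v_k)\ \text{ if }q=\infty,\qquad
\sum_{i\le k}|\Delta_i(\pi)|^2\le[H(v_k)]^2\ \text{ if }q=2.
\end{equation}
In particular, $\Delta_k(\pi)=0$ if $H(v_k)=0$.

Call $u$ a \emph{top} if $H(u)>0$ and either $u\in\CV_0$ or $u$ has a parent of
smaller height. Let $t_k(\pi)$ be the first vertex of $\pi$ with height $H(v_k)$. It
depends only on $v_0,\ldots,v_k$, and it is a top if $H(v_k)>0$. For any top $u$, let
$$
b_u^n:=\sum_{\pi\in\Pi_n}c_u(\pi)\phi_\pi,\qquad\text{where}\qquad
c_u(\pi):=\sum_{k<n:\ t_k(\pi)=u}\Delta_k(\pi).
$$
By \eqref{Fn}, $F_n=F_0+\sum_ub_u^n$, and this sum is finite on bounded sets.

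\emph{Step 3) The pieces are multiples of atoms.} Only paths through $u$ contribute to
$b_u^n$, so $b_u^n$ vanishes outside $B_u$. By \eqref{orth}, it has integral zero. We
claim that
\begin{equation}\label{size}
\|b_u^n\|_q\le2H(u)[\mu(B_u)]^{1/q}.
\end{equation}
The indices $k$ with $t_k(\pi)=u$ are consecutive, and $H(v_k)=H(u)$ for all of them.
If $q=\infty$, the sum $c_u(\pi)$ telescopes, and \eqref{height} gives
$|c_u(\pi)|\le2H(u)$. Then \eqref{size} follows from $\sum_\pi\phi_\pi=1$. If $q=2$, we
use Jensen's inequality, then \eqref{orth} to remove the cross terms, and then
\eqref{height}. This gives
$$
\|b_u^n\|_2^2\le\sum_\pi|c_u(\pi)|^2\nu(\pi)
=\sum_\pi\sum_{k<n:\ t_k(\pi)=u}|\Delta_k(\pi)|^2\nu(\pi)
\le[H(u)]^2\sum_{\pi\ni u}\nu(\pi)\le[H(u)]^2\mu(B_u).
$$
Thus $b_u^n/\lambda_u$ is a local $(p,q)$-atom, where
$\lambda_u:=2H(u)[\mu(B_u)]^{1/p}$.

\emph{Step 4) The coefficients.} For any top $u$ of level $k$, let
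$B_u':=B(x_u,\dz^k)$. We claim that the balls $B_u'$ of the tops of a given height
have bounded overlap. This is true within each level, so it suffices to exclude that
$B_u'$ meets $B_{u'}'$ when $H(u')=H(u)$ and $u'$ has level at least $k+2$.

In that case, let $v$ be a parent of $u'$ with $H(v)<H(u')$. Then $B_v$ meets $B_u'$
and has radius at most $16A_0^6\dz^{k+1}$. Any $y\in B_v$ therefore satisfies
$$
d(y,x_u)<A_0\left(32A_0^7\dz^{k+1}+\dz^k\right)\le16A_0^6\dz^k.
$$
So $B_v\subset B_u$ and $H(v)\ge H(u)$, a contradiction.

Since $G>2^{j-1}$ on $B_u$ when $H(u)=2^j$, the claim implies that
$$
\sum_u\lambda_u^p\ls\sum_{j\in\zz}2^{jp}\sum_{u:\ H(u)=2^j}\mu(B_u')
\ls\sum_{j\in\zz}2^{jp}\mu\left(\left\{G>2^{j-1}\right\}\right)\ls\|G\|_p^p.
$$
For any $v\in\CV_0$, the ball $B_v$ has radius greater than $1$, so
$[\mu(B_v)]^{-1/p}s_v$ is a local $(p,q)$-atom. Also, $|f_v|\le G$ on $B_v$. Hence
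$F_0$ is a combination of atoms whose coefficients satisfy
$\sum_{v\in\CV_0}|f_v|^p\mu(B_v)\ls\|G\|_p^p$.

\emph{Step 5) The limit.} There are countably many tops. By \eqref{size} and a
diagonal argument, along some subsequence, $b_u^n$ converges weakly in $L^2(B_u)$ to a
function $b_u$ for every $u$. Each $b_u/\lambda_u$ is again a local $(p,q)$-atom. By
Lemma \ref{lem-atom} and $p\le1$, the series
$$
\widetilde f:=\sum_{v\in\CV_0}f_vs_v+\sum_ub_u
$$
converges absolutely in $\CG'$. For any $\vz\in\CC$, the same lemma gives
$|\langle b_u^n,\vz\rangle|\ls\lambda_u\|\vz\|_\CG$. By dominated convergence,
$\int_XF_n\vz\,d\mu\to\langle\widetilde f,\vz\rangle$ along the subsequence. On the
other hand, in the notation of Lemma \ref{lem-dense},
$\int_XF_n\vz\,d\mu=\langle f,\vz_n\rangle\to\langle f,\vz\rangle$. Since $\CC$ is
dense in $\CG$, we obtain $f=\widetilde f$, which completes the proof.
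\end{proof}

\begin{theorem}\label{thm-max}
Let $p\in(\omega/(\omega+\eta),1]$, $\beta,\gamma\in(\omega[1/p-1],\eta)$,
$q\in(p,\infty]\cap[1,\infty]$ and $\theta\in(0,\infty)$. Then, for any IATI and any
$f\in(\CG_0^\eta(\beta,\gamma))'$,
$$
\|f\|_{h^{p,q}_\at(X)}\sim\|\CM_\rad(f)\|_p\sim\|\CM_0^+(f)\|_p
\sim\|\CM_{\theta,0}(f)\|_p\sim\|f_0^*\|_p.
$$
In particular, if one of these quantities is finite, then so are the others.
\end{theorem}

\begin{proof}
By \eqref{splT} and Proposition \ref{prop-rad},
$G_\infty(f)\ls\{\CM([\CM_\rad(f)]^r)\}^{1/r}$. Any local $(p,\infty)$-atom is a local
$(p,q)$-atom, and $\CM$ is bounded on $L^{p/r}(X)$. Hence, by Proposition
\ref{prop-mart},
$$
\|f\|_{h^{p,q}_\at(X)}\le\|f\|_{h^{p,\infty}_\at(X)}\ls\|G_\infty(f)\|_p
\ls\|\CM_\rad(f)\|_p.
$$
The reverse inequalities follow from \eqref{easy} and Lemma \ref{lem-atom}.
\end{proof}

\section{Characterizations via Littlewood--Paley functions}\label{s-lp}

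For any $f\in\CG'$, $\theta,\lambda\in(0,\infty)$ and $x\in X$, the \emph{Lusin area
function} and the \emph{$g_\lambda^*$-function} are
\begin{align*}
\CS_{\theta,0}(f)(x)&:=\bigg[\sum_{k=0}^\infty\int_{B(x,\theta\dz^k)}|Q_kf(y)|^2\,
\frac{dy}{V_{\theta\dz^k}(x)}\bigg]^{1/2},\\
g_{\lambda,0}^*(f)(x)&:=\bigg\{\sum_{k=0}^\infty\int_X|Q_kf(y)|^2
\left[1+\frac{d(x,y)}{\dz^k}\right]^{-\lambda}
\frac{dy}{V_{\dz^k}(x)+V_{\dz^k}(y)}\bigg\}^{1/2}.
\end{align*}
Given $j_0\in\zz_+$ and $\CK\subset\zz_+$, the \emph{$g$-function} is
$g_0(f):=(\sum_{k\ge0}u_k^2)^{1/2}$, where
$$
u_k:=\begin{cases}
\displaystyle\sum_{R\in\CD_{k+j_0}}\left[m_R\left(|Q_kf|^2\right)\right]^{1/2}\one_R
&\text{if }k\in\CK,\\
|Q_kf|&\text{if }k\notin\CK.
\end{cases}
$$
In \cite{hyy19}, $\CK$ is a finite initial segment of $\zz_+$. The choice
$\CK=\emptyset$ gives the unmodified $g$-function. The choice $\CK=\zz_+$ will take
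care of the area function.

The upper bounds all follow from one estimate for the larger function
$$
U(f):=\bigg(\sum_{k=0}^\infty U_k^2\bigg)^{1/2},\qquad
U_k:=\sum_{R\in\CD_k}\sup_R|Q_kf|\,\one_R.
$$

\begin{lemma}\label{lem-U}
For any $f\in\CG'$ and $\lambda\in(2\omega/p,\infty)$,
$$
\|g_{\lambda,0}^*(f)\|_p\ls\|U(f)\|_p\ls\|f\|_{h^{p,2}_\at(X)}.
$$
\end{lemma}

\begin{proof}
Choose $t\in(2\omega/\lambda,p)$ and a point $z_R$ in each cube $R$. Let
$\rho_R:=1+d(x,z_R)/\dz^k$. For any $R\in\CD_k$ and $y\in R$, we have
$V_{\dz^k+d(x,y)}(x)\ls\rho_R^\omega\mu(R)$. Since $\lambda t/2>\omega$, Lemma
\ref{lem-E}(iv) shows that the $k$th term of $[g_{\lambda,0}^*(f)(x)]^2$ is at most a
multiple of
$$
\sum_{R\in\CD_k}[U_k(z_R)]^2\rho_R^{-\lambda}\le
\bigg\{\sum_{R\in\CD_k}[U_k(z_R)]^t\rho_R^{-\lambda t/2}\bigg\}^{2/t}
\ls\left[\CM\left(U_k^t\right)(x)\right]^{2/t}.
$$
The first inequality of the lemma now follows from \eqref{FS}.

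Next, we show that $U$ is bounded on $L^2(X)$. Given $h\in L^2(X)$, choose
$y_R\in R\in\CD_k$ with $\sup_R|Q_kh|\le2|Q_kh(y_R)|$. Let $K_k(x,y):=Q_k(y_R,y)$ for
$x\in R$. These kernels inherit from $Q_k$ the size condition, and the regularity and
the cancellation in $y$. For $j<k$, the kernel of $K_jK_k^*$ thus satisfies, by Lemma
\ref{lem-E}(v),
$$
\left|\int_X\{K_j(x,z)-K_j(x,y)\}\overline{K_k(y,z)}\,dz\right|
\ls\dz^{(k-j)\eta}E_j^{\omega+1}(x,y).
$$
By Lemma \ref{lem-E}(iv), $\|K_jK_k^*\|_{L^2\to L^2}\ls\dz^{|k-j|\eta}$ for all $j$
and $k$. Expanding the square gives $\|\sum_kK_k^*h_k\|_2^2\ls\sum_k\|h_k\|_2^2$ for
any $\{h_k\}\subset L^2(X)$. By duality,
$\|U(h)\|_2^2\le4\sum_k\|K_kh\|_2^2\ls\|h\|_2^2$.

Now let $a$ be a local $(p,2)$-atom on a ball $B$. By H\"older's inequality,
$\int_{2A_0B}[U(a)]^p\,d\mu\ls1$. Let $x\notin2A_0B$ and $\rho:=d(x,x_B)$, so that
$d(x,z)\sim\rho$ for any $z\in B$. For any $y$ in the cube of $\CD_k$ containing $x$,
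$$
|Q_ka(y)|\ls\|a\|_1\left(\frac{r_B}{\dz^k}\right)^\eta E_k^{\omega+1}(x,x_B)
\ls\frac{\|a\|_1}{V_\rho(x_B)}\left(\frac{r_B}{\dz^k}\right)^\eta
\min\left\{1,\frac{\dz^k}{\rho}\right\}.
$$
Here the first bound follows from the cancellation of $a$ and \eqref{reg} if
$r_B\le1$, and from the size condition if $r_B>1\ge\dz^k$. Summing over $k$, we obtain
$U(a)(x)\ls\|a\|_1(r_B/\rho)^\eta/V_\rho(x_B)\le T(x)$, with $T$ as in \eqref{tail}.
By \eqref{tail2}, $\|U(a)\|_p\ls1$. Since $f=\sum_j\lambda_ja_j$ in $\CG'$ implies
$U(f)\le\sum_j|\lambda_j|U(a_j)$, the second inequality follows.
\end{proof}

The converse is a second application of Lemma \ref{lem-exp}.

\begin{proposition}\label{prop-g}
For any $j_0$, $\CK$ and $f\in\CG'$, we have $\|G_2(f)\|_p\ls\|g_0(f)\|_p$.
\end{proposition}

\begin{proof}
Fix $x\in X$. For any $l\in\zz_+$, let $\Lambda_l$ be the supremum of
$|\langle f,\vz\rangle|$ over $\vz\in\CT_l(x)$, where we also require
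$\int_X\vz\,d\mu=0$ if $l\ge1$. Let $\Lambda_l:=0$ and $u_l:=0$ for $l<0$. Applying
\eqref{splT} to $\widetilde s_v$ and to $\widetilde s_w-\widetilde s_v$, we obtain
\begin{equation}\label{G2}
[G_2(f)(x)]^2\ls\sum_{l=0}^\infty\Lambda_l^2.
\end{equation}
We claim that there is a constant $J\in\nn$ such that, for any $l\in\zz_+$,
\begin{equation}\label{rec}
\Lambda_l\le\frac12\Lambda_{l-J}+CY_l,\qquad\text{where}\qquad
Y_l^r:=\sum_{j>l-J}2^{-(j-l)r/N}\CM\left(u_j^r\right)(x).
\end{equation}

Let $m:=l-J$, and let $\vz$ be as in the definition of $\Lambda_l$. Expand $\vz$ as in
\eqref{exp}, with the points given by Lemma \ref{lem-sum} for
$h_n:=P_{k_n}f-P_mf$. Let
$$
\psi:=\sum_{n=1}^\infty\sum_{R\in\CD^n}c_RP_m(y_R,\cdot).
$$
By \eqref{K3}, this series converges absolutely in $\CG$. We estimate $\psi$ and
$\vz-\psi$ separately.

If $m<0$, then $\psi=0$. If $m\ge0$, then $\sum_n\sum_Rc_R=\int_X\vz\,d\mu=0$. Hence
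$\int_X\psi\,d\mu=0$, and we may replace $P_m(y_R,\cdot)$ by
$P_m(y_R,\cdot)-P_m(x,\cdot)$ in the definition of $\psi$. Let $M:=L+\omega+2$. Since
$d(y,y_R)\ls\dz^l$ for any $y\in R$, \eqref{exp} and \eqref{K2} give
$$
[\psi]_m(z)\ls\int_XE_l^L(x,y)\min\left\{1,\frac{\dz^l+d(x,y)}{\dz^m}\right\}^{\eta-\sigma}
\left[E_m^M(z,y)+E_m^M(z,x)\right]dy.
$$
When $d(x,y)<\dz^m$, the last factor is $O(E_m^L(x,z))$, and the minimum is at most
$\dz^J[1+d(x,y)/\dz^l]$. This region contributes $O(\dz^{J(\eta-\sigma)}E_m^L(x,z))$.
When $d(x,y)\ge\dz^m$, Lemma \ref{lem-E}(iii) gives
$E_l^L(x,y)\ls\dz^JE_m^L(x,y)$. By (i), (iv) and (v) of the same lemma, this region
contributes $O(\dz^JE_m^L(x,z))$. These constants are independent of $J$. We fix $J$
so large that $2\psi\in\CT_m(x)$. Then, in all cases,
$|\langle f,\psi\rangle|\le\frac12\Lambda_m$.

Next, $\langle f,\vz-\psi\rangle=\sum_n\sum_Rc_Rh_n(y_R)$, and $h_n$ is the sum of the
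$Q_jf$ with $j\ge0$ and $m<j\le k_n$. For such $j$ and any $R\in\CD_{j+j_0}$, we have
$\int_R|Q_jf|^r\,d\mu\le\int_Ru_j^r\,d\mu$ by H\"older's inequality. Moreover,
$E_l^{\omega+1}(x,\cdot)$ is comparable to a constant on $R$, because $j>l-J$. By
Lemmas \ref{lem-sum} and \ref{lem-E}(iv),
$$
|\langle f,\vz-\psi\rangle|^r\ls\sum_{n=1}^\infty2^{-nr}\sum_{m<j\le l+nN}
\CM\left(u_j^r\right)(x)\ls Y_l^r.
$$
This proves \eqref{rec}.

Iterating \eqref{rec} finitely many times gives
$\Lambda_l\ls\sum_{0\le i\le l/J}2^{-i}Y_{l-iJ}$. By \eqref{G2} and Young's
convolution inequality, first in $\ell^2$ and then in $\ell^{2/r}$,
$$
[G_2(f)(x)]^2\ls\sum_{l=0}^\infty Y_l^2\ls
\sum_{j=0}^\infty\left[\CM\left(u_j^r\right)(x)\right]^{2/r}.
$$
It remains to apply \eqref{FS} with the exponents $2/r$ and $p/r$.
\end{proof}

\begin{theorem}\label{thm-lp}
Let $p$, $\beta$, $\gamma$, $q$ and $\theta$ be as in Theorem \ref{thm-max}, and let
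$\lambda\in(2\omega/p,\infty)$, $j_0\in\zz_+$ and $\CK\subset\zz_+$. Then, for any
IATI and any $f\in(\CG_0^\eta(\beta,\gamma))'$,
$$
\|f\|_{h^{p,q}_\at(X)}\sim\|g_0(f)\|_p\sim\|\CS_{\theta,0}(f)\|_p
\sim\|g_{\lambda,0}^*(f)\|_p.
$$
\end{theorem}

\begin{proof}
By Theorem \ref{thm-max}, we may take $q=2$. Since $g_0(f)\le U(f)$, Propositions
\ref{prop-mart} and \ref{prop-g} and Lemma \ref{lem-U} give
$$
\|f\|_{h^{p,2}_\at(X)}\ls\|G_2(f)\|_p\ls\|g_0(f)\|_p\le\|U(f)\|_p
\ls\|f\|_{h^{p,2}_\at(X)}
$$
for every choice of $j_0$ and $\CK$. Now take $\CK=\zz_+$, and $j_0$ so large that
$R\subset B(x,\theta\dz^k)$ whenever $x\in R\in\CD_{k+j_0}$. For this choice,
\eqref{doub} gives the pointwise bounds
$g_0(f)\ls\CS_{\theta,0}(f)\ls g_{\lambda,0}^*(f)$. Together with Lemma \ref{lem-U},
they prove the remaining equivalences.
\end{proof}

The atomic quasi-norm does not involve the kernels. Hence the maximal functions and
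the Littlewood--Paley functions may be formed with different IATIs, and Theorems
\ref{thm-max} and \ref{thm-lp} together prove \eqref{main}.

\section{The space $H^p_\cw(X)$ when $\mu(X)<\infty$}\label{s-cw}

Suppose that $\mu(X)<\infty$. The \emph{Coifman--Weiss $(p,q)$-atoms} are the local
$(p,q)$-atoms with integral zero, together with the constant $[\mu(X)]^{-1/p}$. As in
\cite{hyy19}, let $H^{p,q}_\cw(X)\subset\CG'$ be defined in the same way as
$h^{p,q}_\at(X)$, but with these atoms.

\begin{corollary}
If $\mu(X)<\infty$, and $p$, $\beta$, $\gamma$ and $q$ are as in Theorem
\ref{thm-max}, then $\|f\|_{H^{p,q}_\cw(X)}\sim\|\CM_\rad(f)\|_p$ for any $f\in\CG'$.
\end{corollary}

\begin{proof}
The space $X$ is bounded by \cite[Lemma 8.1]{ah13}. Thus $X$ is itself a ball of
radius greater than $1$, and any Coifman--Weiss atom is a local atom. Conversely, let
$a$ be a local atom on a ball $B$ with $r_B>1$. Then $\mu(B)\sim\mu(X)$, so $m_X(a)$
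and $a-m_X(a)$ are bounded multiples of Coifman--Weiss atoms. Hence the two atomic
quasi-norms are equivalent, and Theorem \ref{thm-max} applies.
\end{proof}

\end{document}
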